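\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\rr{{\mathcal R}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sub}{Sub}

\title{Existence of hypercyclic operators on subspaces of $L_p$ for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

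\begin{abstract}
Shkarin asked which $\F$-spaces support a hypercyclic operator, and
whether every such space supports a hereditarily hypercyclic
operator. We answer the second question negatively and show that the
first has no Borel answer, already for closed subspaces of $L_p$ with
$0<p<1$. One such subspace supports a hypercyclic operator, although
$S\oplus S$ is non-cyclic for every operator $S$ on it. Another
supports a chaotic weakly mixing operator but no mixing operator.
Finally, the subspaces of $L_p$ that support a hypercyclic operator
form a complete analytic set.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and all results hold for both
fields. We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. An
{\it operator} is a continuous linear map, $L(X)$ is the algebra of
operators on $X$, and $X'$ is the dual of $X$. An {\it $\F$-space} is
a topological vector space whose topology comes from a complete
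invariant metric. The main example for us is $L_p=L_p[0,1]$ with
$0<p<1$. It is a {\it $p$-Banach space}: its topology is given by a
complete homogeneous quasinorm with $\|x+y\|^p\leq\|x\|^p+\|y\|^p$.
The space of all scalar sequences is denoted by $\omega$, and $\E$
stands for expectation.

Let $X\neq\{0\}$ be a separable $\F$-space and $T\in L(X)$. The
operator $T$ is {\it hypercyclic} if some orbit $\{T^nx:n\in\Z_+\}$ is
dense. It is {\it supercyclic} if the scalar multiples of the points of
some orbit are dense, {\it cyclic} if some orbit spans a dense
subspace, and {\it multicyclic} if finitely many orbits together span
a dense subspace. It is {\it chaotic} if it is hypercyclic and its
periodic points are dense, and {\it weakly mixing} if $T\oplus T$ is
hypercyclic. We call $T$ {\it hereditarily hypercyclic} if for each
infinite $A\subseteq\Z_+$ there is $x$ such that $\{T^nx:n\in A\}$ is
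dense. We call $T$ {\it mixing} if, whenever $U,V$ are non-empty open
sets, $T^n(U)$ meets $V$ for all large $n$, and {\it transitive} if
this happens for at least one $n$. By the Baire theorem, hypercyclicity
is the same as transitivity and hereditary hypercyclicity is the same
as mixing, see \cite{bm-book}. In particular,
$$
\text{hereditarily hypercyclic}\ \Longleftrightarrow\ \text{mixing}\
\Longrightarrow\ \text{weakly mixing}\ \Longrightarrow\
\text{hypercyclic}.
$$
Weak mixing is equivalent to the Hypercyclicity Criterion \cite{bp}.

For individual operators the last two implications are strict. For the
second one this is a theorem of De la Rosa and Read \cite{dr}, see also
\cite{bm,sh-alg}. For the existence problem, however, the three
properties have always gone together. Ansari \cite{ans} and
Bernal-Gonz\'alez \cite{ber} found hypercyclic operators on all
separable infinite dimensional Banach spaces, Bonet and Peris
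\cite{bonper} did the same for Fr\'echet spaces, and Grivaux \cite{gri}
noticed that the operators they produce are mixing. Shkarin
\cite{sh-semi} removed local convexity: a separable $\F$-space $X$
supports a mixing operator once $X'$ has uncountable algebraic
dimension. If $0<\dim X'<\infty$, there are no hypercyclic operators on
$X$, as follows from the work of Wengenroth \cite{wen}. In the two
remaining cases, $X'=\{0\}$ and $\dim X'=\aleph_0$, some spaces support
mixing operators and some do not even support multicyclic ones
\cite{sh}. For instance, $L_p$ with $0<p<1$ is of the first kind, and
its rigid subspaces, constructed by Kalton and Roberts \cite{kr}, are of
the second. Recall that $X$ is {\it rigid} if $L(X)=\K I$.

This led Shkarin \cite[Section~6]{sh} to two problems.
\begin{itemize}\itemsep=-2pt
\item[(A)] Find a characterization of the $\F$-spaces on which there is
a hypercyclic operator. Do the same for supercyclic and for hereditarily
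hypercyclic operators.
\item[(B)] Does the existence of a hypercyclic operator on an
$\F$-space imply the existence of a hereditarily hypercyclic one?
\end{itemize}
To our knowledge both have remained open.

\subsection{Results}

We fix $p\in(0,1)$ for the rest of the paper. The answer to (B) is
negative, and it stays negative if one asks only for a weakly mixing
operator.

\begin{theorem}\label{main1}
There is a closed subspace $X$ of $L_p$ which supports a hypercyclic
operator and on which $S\oplus S$ is non-cyclic for every $S\in L(X)$.
In particular, no operator on $X$ is hereditarily hypercyclic or
satisfies the Hypercyclicity Criterion.
\end{theorem}

The existence problems for weakly mixing and for mixing operators are
different as well.

\begin{theorem}\label{main2}
There is a closed subspace of $L_p$ which supports a chaotic weakly
mixing operator and supports no hereditarily hypercyclic operator.
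\end{theorem}

To treat (A), we code spaces as is customary in Banach space theory
\cite{bos}. Let $\Sub(L_p)$ be the set of non-zero closed linear
subspaces of $L_p$, with the $\sigma$-algebra generated by the sets
$\{X:X\cap U\neq\varnothing\}$ for open $U\subseteq L_p$. This is a
standard Borel space. An analytic subset of a standard Borel space is
{\it complete analytic} if each analytic subset of a Polish space is its
preimage under a Borel map. Such a set is neither Borel nor coanalytic
\cite{kec}.

\begin{theorem}\label{main3}
The set of $X\in\Sub(L_p)$ that support a hypercyclic operator is
complete analytic. The same holds with `hypercyclic' replaced by
`cyclic', `supercyclic', `weakly mixing', `chaotic' or `hereditarily
hypercyclic'. Moreover, no Borel subset of $\Sub(L_p)$ contains all
spaces that support a chaotic mixing operator while omitting all spaces
that support no multicyclic operator.
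\end{theorem}

Thus no Borel condition characterizes the spaces in (A), and no
coanalytic condition does either. In the sense of descriptive set
theory, the definition itself is the simplest possible criterion. The
range of $p$ in all three theorems is sharp, since for $p\geq1$ every
infinite dimensional closed subspace of $L_p$ supports a mixing operator
and no finite dimensional one supports a hypercyclic operator.

The proofs have a common tool, built in Section~\ref{s2}. It produces
subspaces of $L_p$ on which all operators preserve prescribed subspaces.
The idea of restricting operators by making different parts of a space
fail convexity at widely separated scales is due to Kalton and Roberts
\cite{kr}. We need a vector valued version which can be iterated and
which keeps a given algebra of operators bounded. In Section~\ref{s3} we
use it to make every operator symmetric for one fixed bilinear map. In
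Section~\ref{s4} we use it to transfer commutants from $\ell_1$ to
subspaces of $L_p$.

\section{Separated scales of non-convexity}\label{s2}

\subsection{Finite blocks}

Let $\Delta$ be a finite set. A linear functional $\psi$ on $\K^\Delta$
is a linear combination of evaluations, so $\psi x$ also makes sense
for a function $x$ on $\Delta$ with values in any vector space. The next
lemma is a vector valued relative of the needle points of Roberts, see
\cite{kpr}, and of Kalton's work \cite{kal} on independent random
variables in $L_p$.

\begin{lemma}\label{block}
Let $p<r<1$ and $\epsilon>0$. There exist a finite probability space
$\Delta$ with no points of measure zero, linear functionals
$\psi_1,\dots,\psi_d$ on $\K^\Delta$ whose common kernel is the space of
constants, and $g_1,\dots,g_N\in\K^\Delta$ with $g_1+\dots+g_N=1$, such
that the following holds. For a normed space $F$, a function
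$x:\Delta\to F$ and $t\in\Delta$, put
$$
|x|_t=\|x(t)\|+\sum_{j=1}^d\|\psi_jx\|.
$$
Then, with expectations taken in $t$,
\begin{align}
(\E|x|_t^r)^{1/r}&\leq(1+\epsilon)(\E|x|_t^p)^{1/p}
\quad\text{for all $F$ and $x$},\label{b1}\\
\sum_{i=1}^N(\E|g_i|_t^p)^{1/p}&\leq\epsilon.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
We shall choose $K>0$, $m\in\N$ and $n\in\N$, in this order. Let $f$
take the value $2^j$ with probability $2^{-j}$ for $1\leq j\leq m$, and
the value $0$ with probability $2^{-m}$. Then $\E f=m$ and
$\E f^p\leq c_p=\sum_{j\geq1}2^{j(p-1)}$. Let $\Delta$ be the product
space whose coordinates $f_1,\dots,f_n$ are independent copies of $f$.
Extend $1,f_1,\dots,f_n$ to a basis of $\K^\Delta$ by functions $u_l$
with $|u_l|\leq1$. Each $x:\Delta\to F$ has a unique expansion
$$
x=h_0+\sum_{i=1}^nf_ih_i+\sum_lu_lh'_l,\qquad h_i,h_l'\in F.
$$
Let the $\psi_j$ be $K$ times the coefficient functionals of the basis
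elements other than $1$. Thus $|x|_t=\|x(t)\|+K\sigma$, where
$\sigma=\sum_{i\geq1}\|h_i\|+\sum_l\|h'_l\|$.

We claim that there is a number $M\geq0$, depending on $x$, for which
\begin{equation}\label{conc}
\E\bigl|\|x(t)\|-M\bigr|^r\leq c\,\sigma^r,
\qquad\text{where } c=3+(1-2^{r-1})^{-1}.
\end{equation}
The case $\sigma=0$ is trivial, so assume that $\sigma=1$. Let
$s_i=\|h_i\|$. Let $f_i^*$ equal $f_i$ where $s_if_i\leq1$, and $0$
elsewhere. Summing geometric progressions gives
\begin{align*}
\E\bigl(s_i(f_i-f_i^*)\bigr)^r&\leq
s_i\sum_{j:\,2^js_i>1}(2^js_i)^{r-1}\leq\frac{s_i}{1-2^{r-1}},\\
\E(s_if_i^*)^2&\leq s_i\sum_{j:\,2^js_i\leq1}2^js_i\leq2s_i.
\end{align*}
Put $\xi=\|h_0+\sum_if_i^*h_i\|$ and $M=\E\xi$. Let $\xi^{(i)}$ be
obtained from $\xi$ by replacing $f_i^*$ with an independent copy. The
Efron--Stein inequality \cite[Theorem~3.1]{blm} says that
$\Var\xi\leq\frac12\sum_i\E(\xi-\xi^{(i)})^2$. By the triangle
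inequality in $F$, this is at most $\sum_i\Var(s_if_i^*)\leq2$. Hence
$\E|\xi-M|^r\leq2$. Since
$$
\bigl|\|x(t)\|-M\bigr|\leq|\xi-M|+\sum_is_i(f_i-f_i^*)+1
$$
and the function $s\mapsto s^r$ is subadditive, (\ref{conc}) follows.

By (\ref{conc}), $|x|_t=M'+\zeta(t)$, where $M'=M+K\sigma$ and
$\E|\zeta|^r\leq cK^{-r}(M')^r$. Therefore
$$
\E|x|_t^r\leq(1+cK^{-r})(M')^r\quad\text{and}\quad
\E|x|_t^p\geq\bigl(1-(cK^{-r})^{p/r}\bigr)(M')^p.
$$
We can thus fix $K$ so that (\ref{b1}) holds whatever $m$ and $n$ are.

Let $N=n+1$, $g_i=f_i/(mn)$ for $i\leq n$ and
$g_N=1-\sum_{i\leq n}g_i$. Then $|g_i|_t=(f_i(t)+K)/(mn)$ for $i\leq n$,
and $|g_N|_t=|g_N(t)|+K/m$. The sum in (\ref{b2}) is consequently at
most
$$
\frac{(c_p+K^p)^{1/p}}{m}+\frac Km+\frac{(\Var f)^{1/2}}{m\sqrt n}.
$$
This is less than $\epsilon$ if we take first $m$ and then $n$ large
enough.
\end{proof}

The difference of two evaluations vanishes on constants and is therefore
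a combination of the $\psi_j$. Hence each block has a constant
$\kappa\geq1$, independent of $F$, such that
\begin{equation}\label{b3}
|x|_t\leq\kappa|x|_{t'}\quad\text{for all $x:\Delta\to F$ and
$t,t'\in\Delta$}.
\end{equation}

\subsection{The spaces $\rr(E)$}

We fix a sequence of blocks once and for all. Take $r_1\in(p,1)$ and
$C_0=1$. Given $r_k$ and $C_{k-1}$, apply Lemma~\ref{block} with $r=r_k$
and
$$
\epsilon=\epsilon_k=2^{-k-1}/C_{k-1}.
$$
Denote the resulting objects by $\Delta_k$, $\psi_{k,j}$
$(1\leq j\leq d_k)$, $g_{k,i}$ $(1\leq i\leq N_k)$ and $\kappa_k$. Put
$C_k=\kappa_kC_{k-1}$ and pick $r_{k+1}\in(r_k,1)$ such that
\begin{equation}\label{rk}
N_k^{1/r_{k+1}-1}\leq2\quad\text{and}\quad r_{k+1}>1-1/k.
\end{equation}
Note that $\prod_k(1+\epsilon_k)<2$.

Let $\Omega=\prod_k\Delta_k$ with the product measure. Its points are
written $t=(t_1,t_2,\dots)$. Let $G_k$ be the space of scalar functions
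on $\Omega$ that depend only on $t_k$. For a separable Banach space $E$,
let $E_m$ be the space of functions $\Omega\to E$ that depend only on
$t_1,\dots,t_m$. It carries the topology of a finite power of $E$, and
$E_0=E$.

Acting in the variable $t_k$, each $\psi_{k,j}$ defines an operator on
$L_p(\Omega;E)$. Put $\psi_{k,0}=I$. Let $J$ be the set of finitely
supported integer sequences ${\bf j}=(j_k)$ with $0\leq j_k\leq d_k$,
and let $\psi_{\bf j}=\prod_k\psi_{k,j_k}$. The factors commute. For
$x\in L_p(\Omega;E)$ define
$$
\|x\|_t=\sum_{{\bf j}\in J}\|(\psi_{\bf j}x)(t)\|_E,\qquad
\|x\|_{(r)}=(\E\|x\|_t^r)^{1/r},\qquad \|x\|=\|x\|_{(p)}.
$$
The functions with $\|x\|<\infty$ form a $p$-Banach space, because each
$\psi_{\bf j}$ is continuous on $L_p(\Omega;E)$.

\begin{definition}
$\rr(E)$ is the closure of $\bigcup_mE_m$ in this $p$-Banach space.
\end{definition}

If $x$ does not depend on $t_k$, then $\psi_{\bf j}x=0$ whenever
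$j_k\neq0$. In particular, $E$ sits isometrically in $\rr(E)$ as the
space of constants. We record three more properties.

First, an operator $a:E\to F$ between separable Banach spaces acts on
values and gives an operator $\rr(a):\rr(E)\to\rr(F)$ of the same norm.

Second, let $Q\in L(E_m)$. Letting $Q$ act in the first $m$ variables,
with the other variables as parameters, we obtain an operator on
$\rr(E)$, again denoted by $Q$. Indeed, $Q$ is bounded for each of the
finitely many equivalent norms $\|\cdot\|_t$ on $E_m$, and it commutes
with $\psi_{k,j}$ for $k>m$. Hence $\|Qx\|_t\leq C\|x\|_t$ with $C$
independent of $x$ and $t$. We call such operators {\it cylindrical}.

Third, if $g\in G_k$ and $v\in E_{k-1}$, then
$\|gv\|_t=|g|_{t_k}\|v\|_t$ and the two factors are independent. So
(\ref{b2}) gives
\begin{equation}\label{split}
v=\sum_{i=1}^{N_k}g_{k,i}v\quad\text{and}\quad
\sum_{i=1}^{N_k}\|g_{k,i}v\|\leq\epsilon_k\|v\|\quad
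\text{for } v\in E_{k-1}.
\end{equation}

\begin{lemma}\label{embed}
If $E$ is isomorphic to $\ell_1$, then $\rr(E)$ is isomorphic to a
closed subspace of $L_p$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\psi_{\bf j}x)_{\bf j}$ is an isometry of $\rr(E)$
into $L_p(\Omega;\ell_1(J;E))$, which is isomorphic to
$L_p(\Omega;\ell_1)$. Let $\xi_n$ be independent copies of a non-zero
symmetric $1$-stable variable on $[0,1]$, rotation invariant if $\K=\C$.
For $y\in\ell_1$, the sum $\sum y_n\xi_n$ has the law of $\|y\|\xi_1$,
and $\E|\xi_1|^p<\infty$. Thus $y\mapsto\sum y_n(t)\xi_n(s)$ is a
multiple of an isometry from $L_p(\Omega;\ell_1)$ into
$L_p(\Omega\times[0,1])$. The last space is isometric to $L_p$.
\end{proof}

The next lemma shows that a decomposition like (\ref{split}) cannot be
achieved without the variable $t_k$.

\begin{lemma}\label{convex}
Let $k\in\N$, $r=r_{k+1}$ and $y\in\bigcup_mE_m$. Then
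$\|y\|_{(r)}\leq2C_k\|y\|$. If $y_1,\dots,y_{N_k}\in\bigcup_mE_m$ do not
depend on $t_k$, then
\begin{equation}\label{conv}
\Bigl\|\sum_{i=1}^{N_k}y_i\Bigr\|\leq4C_{k-1}\sum_{i=1}^{N_k}\|y_i\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(t)=\|y\|_t$, a function of finitely many variables. Fix $l$
and all variables except $t_l$. Then $\Phi=|x|_{t_l}$, where $x$ is the
function of $t_l$ given by $((\psi_{\bf j}y)(t))_{{\bf j}:\,j_l=0}$,
with values in an $\ell_1$-sum of copies of $E$. Consequently
$$
\|\Phi\|_{L_r(\Delta_l)}\leq a_l\|\Phi\|_{L_p(\Delta_l)}.
$$
Here $a_l=\kappa_l$ for $l\leq k$ by (\ref{b3}), and $a_l=1+\epsilon_l$
for $l>k$ by (\ref{b1}), since $r\leq r_l$. If $y$ does not depend on
$t_k$, neither does $\Phi$, and we may take $a_k=1$.

These inequalities multiply. Suppose that one of them holds with
constant $a$ on $D=\Delta_1\times\dots\times\Delta_{l-1}$, for all values
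of the other variables. Minkowski's inequality with exponent $r/p$ yields
\begin{align*}
\|\Phi\|_{L_r(D\times\Delta_l)}
&\leq a\bigl\|\|\Phi\|_{L_p(D)}\bigr\|_{L_r(\Delta_l)}
\leq a\bigl\|\|\Phi\|_{L_r(\Delta_l)}\bigr\|_{L_p(D)}\\
&\leq aa_l\|\Phi\|_{L_p(D\times\Delta_l)}.
\end{align*}
By induction, $\|y\|_{(r)}\leq2C_k\|y\|$, and
$\|y\|_{(r)}\leq2C_{k-1}\|y\|$ if $y$ does not depend on $t_k$. Finally,
$$
\Bigl\|\sum y_i\Bigr\|\leq\Bigl\|\sum y_i\Bigr\|_{(r)}
\leq\Bigl(\sum\|y_i\|_{(r)}^r\Bigr)^{1/r}
\leq N_k^{1/r-1}\sum\|y_i\|_{(r)},
$$
and (\ref{conv}) follows from (\ref{rk}).
\end{proof}

\subsection{Forcing subspaces to be invariant}

All our spaces are obtained as follows. Start with a linear subspace
$X_0$ of $E$. At step $k$, choose a linear subspace $V_k$ of $X_{k-1}$
and put
\begin{equation}\label{tower}
X_k=X_{k-1}+G_kV_k\subseteq E_k,\qquad
X=\overline{\textstyle\bigcup_kX_k}\subseteq\rr(E).
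\end{equation}
Here $G_kV_k$ is the linear span of the products $gv$ with $g\in G_k$
and $v\in V_k$.

\begin{lemma}\label{key}
Let $X$ be given by $(\ref{tower})$, let $Q$ be a cylindrical operator
and let $v\in X$. Assume that there are infinitely many $k$ for which
$v\in V_k$ and $Q(V_k)=\{0\}$. Then $QSv=0$ for every continuous
$\R$-linear map $S:X\to X$.
\end{lemma}

\begin{proof}
Let $Q$ come from $L(E_m)$, and let $k>m$ be one of the indices in the
hypothesis. Then $Q$ vanishes on $G_kV_k$, so
$Q(X_k)=Q(X_{k-1})\subseteq E_{k-1}$. For $n\geq k$, each element of
$X_n$ is a sum of products $hx$, where $x\in X_k$ and $h$ is a scalar
function of $t_{k+1},\dots,t_n$. Since $Q(hx)=hQx$, no element of
$Q(X_n)$ depends on $t_k$. By continuity, (\ref{conv}) holds for all
$y_1,\dots,y_{N_k}\in Q(X)$. Apply it to $y_i=QS(g_{k,i}v)$ and use
(\ref{split}):
$$
\|QSv\|\leq4C_{k-1}\|Q\|\,\|S\|\,\epsilon_k\|v\|
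=2^{1-k}\|Q\|\,\|S\|\,\|v\|.
$$
It remains to let $k\to\infty$.
\end{proof}

\begin{lemma}\label{invar}
Let $X$ be given by $(\ref{tower})$ and let $V$ be a closed subspace of
some $E_m$ such that $V_k=V$ for infinitely many $k$. Then
$S(V)\subseteq V$ for every $S\in L(X)$.
\end{lemma}

\begin{proof}
Let $v\in V$ and $z=Sv$. By Lemma~\ref{key}, $Qz=0$ for each cylindrical
$Q$ that vanishes on $V$. In particular, $\psi_{l,j}z=0$ for $l>m$ and
$1\leq j\leq d_l$. This means that $z$, as an element of
$L_p(\Omega;E)$, does not depend on $t_l$ for any $l>m$. By Kolmogorov's
zero--one law, $z\in E_m$. If $z\notin V$, the Hahn--Banach theorem
provides a rank one $Q\in L(E_m)$ with $Q(V)=\{0\}$ and $Qz\neq0$, which
is impossible.
\end{proof}

\section{A space without weakly mixing operators}\label{s3}

The following obstruction is a form of the one used for single operators
in \cite{dr,bm,sh-alg}.

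\begin{lemma}\label{obst}
Let $X$ and $Y$ be $\F$-spaces and let $b:X\times X\to Y$ be a non-zero
continuous bilinear map. If $S\in L(X)$ and $b(Sx,y)=b(x,Sy)$ for all
$x,y\in X$, then $S\oplus S$ is not cyclic.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ is cyclic for $S\oplus S$. The operator
$(u,v)\mapsto b(u,y)-b(x,v)$ vanishes on the orbit of $(x,y)$, so it is
zero. Taking $v=0$ we get $b(u,y)=0$ for all $u$. Then
$b(u,S^ny)=b(S^nu,y)=0$ for all $u$ and $n$. As $y$ is cyclic for $S$,
we conclude that $b=0$, a contradiction.
\end{proof}

Let $Z$ be the group of complex cube roots of $1$. Let $A_0$ be the
algebra of complex functions on $Z^\N$ that depend on finitely many
coordinates, and let $\gamma_l\in A_0$ be the $l$-th coordinate.

\begin{lemma}\label{alg}
There exist a norm on $A_0$, whose completion $E$ is isometric to
$\ell_1$, and a linear functional $\pi$ on $A_0$ such that
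\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{alg}.1)}] multiplication by each element of $A_0$ is
bounded;
\item[{\rm(\ref{alg}.2)}] each constant function is the limit in $E$ of
a subsequence of $(\gamma_l)$;
\item[{\rm(\ref{alg}.3)}] $\pi(1)=1$ and $|\pi(xy)|\leq\|x\|\,\|y\|$ for
all $x,y\in A_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(c_l)$ be a dense sequence in $\C$ and put
$\eta_l=l(\gamma_l-c_l)$. Since $\eta_l$ takes three distinct values,
$1,\eta_l,\eta_l^2$ is a basis of the algebra of functions of the $l$-th
coordinate. Let $\pi_l$ be the coefficient of $1$ in this basis. Take
$L_l\geq\max\{1,|\pi_l(\eta_l^3)|,|\pi_l(\eta_l^4)|\}$ and put
$$
e_{l,0}=1,\qquad e_{l,1}=\eta_l,\qquad e_{l,2}=\eta_l^2/L_l.
$$
Then $|\pi_l(e_{l,i}e_{l,j})|\leq1$ for all $i,j\in\{0,1,2\}$. The
products $\prod_le_{l,i_l}$, with $i_l=0$ for all but finitely many $l$,
form a basis of $A_0$. Give $A_0$ the $\ell_1$-norm of the coefficients
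in this basis, and let $\pi$ be the tensor product of the $\pi_l$.

The inequality in (\ref{alg}.3) holds for basis vectors, hence always.
Multiplication by a function of the first $n$ coordinates acts on
$E=\ell_1(\ell_1^{3^n})$ by the same matrix in every summand, which
gives (\ref{alg}.1). Finally, $\|\gamma_l-c_l\|=1/l$, which gives
(\ref{alg}.2).
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

We work over $\C$, and we prove the negative assertion for all
continuous $\R$-linear maps. This covers the real case too, since the
complex $L_p$, regarded as a real space, is isomorphic to the real
$L_p$.

\medskip\noindent{\bf Step 1. The space.}
Let $E$ be as in Lemma~\ref{alg}. The $A_0$-valued elements of
$\bigcup_mE_m$ form an algebra, namely the algebra of locally constant
functions on $Z^\N\times\Omega$. We apply (\ref{tower}) with $X_0=A_0$
and $V_k=u_kX_{k-1}$, where $u_k$ is an idempotent of $X_{k-1}$. By
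induction each $X_k$ is a subalgebra of the above algebra, because $V_k$
is an ideal of $X_{k-1}$. Each $X_k$ has countably many idempotents. We
can therefore choose the $u_k$ so that every idempotent of
$A=\bigcup_kX_k$ equals $u_k$ for infinitely many $k$. Let $X$ be the
closure of $A$ in $\rr(E)$. By Lemma~\ref{embed}, $X$ is isomorphic to a
closed subspace of $L_p$.

Each $f\in A$ takes finitely many values, and the indicators of its
level sets are polynomials in $f$. Thus $f=\sum_ia_iv_i$, where
$a_i\in\C$ and the $v_i\in A$ are orthogonal idempotents with sum $1$.
By (\ref{alg}.1), multiplication by $f$ is a cylindrical operator. It
preserves $A$, hence $X$. We denote its restriction to $X$ by $M_f$ and
write $fx$ for $M_fx$.

\medskip\noindent{\bf Step 2. A hypercyclic operator.}
Let ${\mathcal U}$ be the countable group of those $f\in A$ all of whose
values are roots of unity. It is dense in $X$. Indeed, let
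$f=\sum a_iv_i$ be as above. By (\ref{alg}.2) and continuity of the
$M_{v_i}$, the function $f$ can be approximated by functions
$\sum v_i\gamma_{l_i}$, which belong to ${\mathcal U}$. Let $(w_k)$ list
the elements of ${\mathcal U}$, each infinitely often.

We construct $f_k\in{\mathcal U}$, integers $n_k$ and open
neighborhoods $O_k$ of $M_{f_k}$ in the $p$-Banach algebra $L(X)$.
Start with $f_0=1$ and $O_0=L(X)$. At step $k$, write
$w_k=\sum_je^{i\theta_j}v_j$, where the $v_j\in A$ are orthogonal
idempotents with sum $1$ and the $\theta_j$ are real. Put
$$
f_k=f_{k-1}\sum_je^{i\theta_j/n_k}v_j\in{\mathcal U},
$$
where $n_k$ is a multiple of the order of $f_{k-1}$. Then
$f_k^{n_k}=w_k$. As $n_k\to\infty$, the operator $M_{f_k}$ tends to
$M_{f_{k-1}}$ in norm, so we can fix $n_k$ for which
$M_{f_k}\in O_{k-1}$. Choose an open neighborhood $O_k$ of $M_{f_k}$, of
diameter less than $1/k$, such that $\overline{O_k}\subseteq O_{k-1}$
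and $\|S^{n_k}1-w_k\|<1/k$ for all $S\in O_k$.

The sets $O_k$ have a common point $T$, and $T^{n_k}1-w_k\to0$. Hence
the $T$-orbit of $1$ is dense in $X$.

\medskip\noindent{\bf Step 3. A bilinear map.}
For $x,y\in A$, let $b(x,y)$ be the function $t\mapsto\pi(x(t)y(t))$ on
$\Omega$. By (\ref{alg}.3), $|b(x,y)(t)|\leq\|x\|_t\|y\|_t$. By the
Cauchy--Schwarz inequality, $b$ extends to a continuous symmetric
bilinear map $X\times X\to L_{p/2}(\Omega)$. It satisfies $b(1,1)=1$ and
\begin{equation}\label{bal}
b(fx,y)=b(x,fy)\quad\text{for all $f\in A$ and $x,y\in X$}.
\end{equation}

\medskip\noindent{\bf Step 4. All operators are symmetric.}
Let $S:X\to X$ be continuous and $\R$-linear, and let $u\in A$ be an
idempotent. If $v\in uA$, then $v\in V_k$ for all large $k$ with
$u_k=u$, and multiplication by $1-u$ vanishes on these $V_k$. By
Lemma~\ref{key}, $(1-u)Sv=0$. Hence $M_{1-u}SM_u=0$. Interchanging $u$
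and $1-u$, we find that $S$ commutes with $M_u$.

Write $S=S_1+S_2$, where $S_1$ is complex linear and $S_2$ is conjugate
linear. The preceding paragraph applies to both summands. Since $A$ is
spanned by its idempotents,
$$
S_1f=fs_1\quad\text{and}\quad S_2f=\overline fs_2\quad
\text{for $f\in A$, where $s_j=S_j1$}.
$$
By (\ref{bal}), $b(S_1f,g)=b(s_1,fg)=b(f,S_1g)$ for $f,g\in A$.

To deal with $S_2$, use (\ref{alg}.2) to pick a subsequence along which
$\gamma_l\to0$. For $g\in A$ we get
$$
b(s_2,g)=b(\overline{\gamma_l}s_2,\gamma_lg)
=b(S_2\gamma_l,M_g\gamma_l)\to0.
$$
Thus $b(s_2,g)=0$ for all $g\in A$, and so
$b(S_2f,g)=b(s_2,\overline fg)=0$ for all $f,g\in A$. By symmetry of
$b$, also $b(f,S_2g)=0$.

We have shown that $b(Sx,y)=b(x,Sy)$ on $A$, hence on $X$. By
Lemma~\ref{obst}, $S\oplus S$ is not cyclic over $\R$, and it is not
cyclic over $\C$ when $S$ is complex linear. This completes the proof.
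\qed

\section{Spaces whose operators come from a commutant}\label{s4}

Let $H$ be a Banach space isomorphic to $\ell_1$, and let $E=H\oplus H$.
Let $(B_i)_{i\in\N}$ be a sequence in $L(H)$ with $B_1=0$ and $B_2=I$,
and let ${\mathcal C}$ be the algebra of all $a\in L(H)$ that commute
with every $B_i$. Following a standard device, we encode the $B_i$ by
the closed subspaces
$$
W_0=\{0\}\oplus H,\qquad W_i=\{(h,B_ih):h\in H\}\quad(i\in\N)
$$
of $E$. An operator on $E$ preserves all of them exactly when it has the
form $a\oplus a$ with $a\in{\mathcal C}$.

\begin{proposition}\label{comm}
There exist non-zero scalar functions $\rho_k$ on $\Omega$, each
depending on finitely many variables, and indices $i_k\in\Z_+$, all
independent of the operators $B_i$, with the following properties. The
closed linear span $X$ of the spaces $\rho_kW_{i_k}$ in $\rr(E)$
contains $E$, and
$$
L(X)=\{\widehat a:a\in{\mathcal C}\},\quad\text{where}\quad
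\widehat a=\rr(a\oplus a)\bigr|_X.
$$
The functions $\rho_k$ with $i_k=1$ span an infinite dimensional space.
\end{proposition}

\begin{proof}
For each $k$, fix a set $\Gamma_k$ which together with $1$ forms a basis
of $G_k$. We choose the pairs $(\rho_k,i_k)$ one after another. Call a
pair {\it available} at step $k$ if it is $(1,i)$ with $i\in\Z_+$, or if
it is $(g\rho_l,i_l)$ or $((1+g)\rho_l,i_l)$ with $l<k$ and
$g\in\Gamma_l$. At each step choose an available pair, in such a way
that each pair which ever becomes available is chosen infinitely often.
The last assertion of the proposition is then clear.

Apply (\ref{tower}) with $X_0=E$ and $V_k=\rho_kW_{i_k}$. This is
legitimate, since by induction $\rho W_i\subseteq X_{k-1}$ for each pair
$(\rho,i)$ available at step $k$. The resulting space $X$ is the closed
span of the $V_k$. Hence $\rr(a\oplus a)$ preserves $X$ for each
$a\in{\mathcal C}$.

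Conversely, let $S\in L(X)$. By Lemma~\ref{invar}, $S$ preserves
$\rho W_i$ for each pair $(\rho,i)$ that ever becomes available. In
particular, it preserves every $W_i$ and $E=W_0+W_1$. So
$S|_E=a\oplus a$ for some $a\in{\mathcal C}$. Put $S_0=S-\widehat a$,
which vanishes on $X_0$. Assume that $S_0$ vanishes on $X_{k-1}$. If
$v\in V_k$ and $g\in\Gamma_k$, then
$$
S_0(gv)=S_0((1+g)v)\in gV_k\cap(1+g)V_k=\{0\},
$$
because $g\rho_k$ and $(1+g)\rho_k$ are linearly independent. Thus $S_0$
vanishes on $X_k$. By induction $S=\widehat a$.
\end{proof}

By Lemma~\ref{embed}, this $X$ is isomorphic to a closed subspace of
$L_p$. Given an operator $T$ and a strictly increasing sequence $(n_k)$
in $\N$, let $\Lambda(T)$ be the set of pairs $(x,y)$ for which there
are $z_k\to x$ with $T^{n_k}z_k\to y$. It is a linear space. If it is
dense, then $T^{n_k}(U)$ meets $V$ for all large $k$ whenever $U$ and
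$V$ are non-empty and open. In that case $T$ is weakly mixing, and it is
mixing if $n_k=k$.

\begin{lemma}\label{up}
Let $X$ be as in Proposition~$\ref{comm}$ and let $a\in{\mathcal C}$. If
$\Lambda(a)$ is dense, then so is $\Lambda(\widehat a)$. If $a$ has a
dense set of periodic points, then so has $\widehat a$.
\end{lemma}

\begin{proof}
Each $\rho_kW_{i_k}$ is the range of an operator $\iota_k:H\to X$ with
$\widehat a\iota_k=\iota_ka$. The map $\iota_k\oplus\iota_k$ sends
$\Lambda(a)$ into $\Lambda(\widehat a)$, and $\iota_k$ sends periodic
points to periodic points. Both $\Lambda(\widehat a)$ and the set of
periodic points are linear spaces, and the ranges of the $\iota_k$ span
a dense subspace of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Chaotic non-mixing operators, and operators with a sequence of powers
tending to $I$, have been built from unimodular eigenvectors by Badea
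and Grivaux \cite{bg} and by Eisner and Grivaux \cite{eg}. We need a
whole commutant in which every candidate behaves in this way.

\medskip\noindent{\bf Step 1. The space.}
Let $Y$ be the complex $\ell_1$-space with basis $(e_F)$ indexed by the
finite subsets $F$ of $\N$. For a scalar sequence $\delta$ we write
$\delta_F=\prod_{k\in F}\delta_k$. If $0<\delta_k<1$ for all $k$, define
$J_k^\delta\in L(Y)$ by
$$
J_k^\delta e_F=\delta_ke_{F\cup\{k\}}\ \ \text{if $k\notin F$},\qquad
J_k^\delta e_F=\delta_k^{-1}e_{F\setminus\{k\}}\ \ \text{if $k\in F$}.
$$
These are commuting involutions. The product
$J_F^\delta=\prod_{k\in F}J_k^\delta$ has norm $\delta_F^{-1}$ and sends
$e_\varnothing$ to $\delta_Fe_F$.

Let $\alpha_k=2^{-k}$ and $L_k=(\alpha_1\cdots\alpha_k)^{-1}$. By
Dirichlet's theorem on simultaneous approximation, there is $M_k\in\N$
such that for any $2^k$ unimodular numbers $\mu_\sigma$ one can find an
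integer $n$ with
\begin{equation}\label{dir}
k\leq n\leq M_k\quad\text{and}\quad
|\mu_\sigma^n-1|\leq2^{-k}L_k^{-1}\ \ \text{for all $\sigma$}.
\end{equation}
Choose $\beta_k\in(0,\alpha_k)$ decreasing so fast that the tails
$\nu_k=\sum_{j>k}\beta_j/\alpha_j$ satisfy
\begin{equation}\label{tail}
2^kL_kM_k\nu_k\to0.
\end{equation}
The contraction $D\in L(Y)$ given by $De_F=(\beta_F/\alpha_F)e_F$
satisfies $DJ_k^\alpha=J_k^\beta D$.

Let $H=Y\oplus Y$. Let $(B_i)$ list $0$, $I$, the operators
${\bf J}_k=J_k^\alpha\oplus J_k^\beta$, the maps $(x,y)\mapsto(x,0)$ and
$(x,y)\mapsto(0,Dx)$, and multiplication by $i$. If $\K=\R$, we regard
$H$ as a real space. In both cases ${\mathcal C}$ consists of the
complex linear operators $S\oplus S'$ such that $S$ commutes with all
$J_k^\alpha$, $S'$ commutes with all $J_k^\beta$, and $S'D=DS$. In
particular, ${\bf J}_k\in{\mathcal C}$. Let $X$ be the space from
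Proposition~\ref{comm}.

\medskip\noindent{\bf Step 2. A chaotic weakly mixing operator.}
Choose $n_k\in\N$ such that $2n_k$ divides $n_{k+1}$ and
$\sum\|{\bf J}_k\|/n_k<\infty$. The product
$$
a=\prod_{k=1}^\infty\Bigl(I+(e^{\pi i/n_k}-1)\frac{I-{\bf J}_k}2\Bigr)
$$
converges in norm and belongs to ${\mathcal C}$. Consider either summand
$Y$ of $H$, with $\delta=\alpha$ or $\delta=\beta$ accordingly. For
$\xi\in\{-1,1\}^\N$, put $u_\xi=\sum_F\xi_F\delta_Fe_F$. Then
$J_k^\delta u_\xi=\xi_ku_\xi$, and therefore
$$
au_\xi=\exp\Bigl(\pi i\sum_{k:\,\xi_k=-1}n_k^{-1}\Bigr)u_\xi.
$$
The map $\xi\mapsto u_\xi$ is continuous, and
$\delta_Fe_F=\int\xi_Fu_\xi\,d\xi$ for the Haar measure. Hence the
vectors $u_\xi$ for which $\xi$ has only finitely many entries $-1$ span
a dense complex subspace of $Y$. They are periodic for $a$.

Fix such a $\xi$, and let $\xi^k$ be $\xi$ with the sign of the $k$-th
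entry changed. Then $u_{\xi^k}\to u_\xi$. For large $k$ we have
$a^{n_k}u_\xi=u_\xi$ and $a^{n_k}u_{\xi^k}=-u_{\xi^k}$. The choices
$z_k=(u_\xi\pm u_{\xi^k})/2$ show that $(u_\xi,0)$ and $(0,u_\xi)$
belong to $\Lambda(a)$, as do their complex multiples. Thus $\Lambda(a)$
is dense. By Lemma~\ref{up}, $\widehat a$ is weakly mixing and chaotic.

\medskip\noindent{\bf Step 3. There are no hereditarily hypercyclic
operators.}
Let $a=S\oplus S'$ now be any element of ${\mathcal C}$ such that
$\widehat a$ is hypercyclic. Write $Se_\varnothing=\sum c_F\alpha_Fe_F$.
Then $S'e_\varnothing=DSe_\varnothing=\sum c_F\beta_Fe_F$. The
coefficient of $e_\varnothing$ in
$S'e_F=\beta_F^{-1}J_F^\beta S'e_\varnothing$ is $c_F/\beta_F$. Hence
$|c_F|\leq\|S'\|\beta_F$, and the series $\sum c_FJ_F^\alpha$ converges
absolutely. Its sum agrees with $S$ at $e_\varnothing$ and commutes with
all $J_k^\alpha$, so it equals $S$. For
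$S_k=\sum_{F\subseteq\{1,\dots,k\}}c_FJ_F^\alpha$ we obtain
\begin{equation}\label{tau}
\tau_k:=\|S-S_k\|\leq\|S'\|\,\nu_k\prod_j(1+\beta_j/\alpha_j)=O(\nu_k).
\end{equation}

For $\sigma\in\{-1,1\}^k$ put
$P_\sigma=\prod_{j\leq k}\frac12(I+\sigma_jJ_j^\alpha)$. These non-zero
projections add up to $I$, commute with $S$ and have norms at most
$L_k$. On $P_\sigma Y$ the operator $S_k$ is a scalar $\lambda_\sigma$,
so $S-\lambda_\sigma I$ has norm at most $\tau_k$ there.

Let $q:E=Y^4\to Y$ be the projection onto the first summand. The
operator $\Phi_\sigma=\rr(P_\sigma q)|_X$ is non-zero, since $X$
contains $E$, and $\Phi_\sigma\widehat a=\rr(S)\Phi_\sigma$. If $x$ is
hypercyclic for $\widehat a$, the numbers $\|\Phi_\sigma\widehat a^nx\|$
are dense in $[0,\infty)$, so they do not form a monotone sequence. They
would be non-increasing if $|\lambda_\sigma|+\tau_k\leq1$, and
non-decreasing if $|\lambda_\sigma|-\tau_k\geq1$. It follows that there
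is a unimodular $\mu_\sigma$ such that $S-\mu_\sigma I$ has norm at most
$2\tau_k$ on $P_\sigma Y$.

Let $m_k$ be an integer $n$ satisfying (\ref{dir}) for these
$\mu_\sigma$. Then
$$
\|S^{m_k}-I\|\leq\sum_\sigma\|(S^{m_k}-I)P_\sigma\|
\leq2^kL_k\bigl((1+2\tau_k)^{M_k}-1\bigr)+1.
$$
The right-hand side is bounded by (\ref{tail}) and (\ref{tau}). The
operator $\Phi=\rr(q)|_X$ is non-zero, and
$\Phi\widehat a^{m_k}y=\rr(S^{m_k})\Phi y$ is bounded in $k$ for each
$y\in X$. Hence $\{\widehat a^{m_k}y:k\in\N\}$ is never dense. Since
$m_k\to\infty$, the operator $\widehat a$ is not hereditarily
hypercyclic. By Proposition~\ref{comm}, this covers all operators on
$X$. \qed

\subsection{Proof of Theorem~\ref{main3}}

A {\it tree} is a set of finite sequences of positive integers which
contains the empty sequence $\varnothing$ and is closed under taking
initial segments. The trees form a closed subset of
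$\{0,1\}^{\N^{<\N}}$. A tree is {\it ill-founded} if it has an infinite
branch, and {\it well-founded} otherwise. The ill-founded trees form a
complete analytic set \cite[27.1]{kec}. Fix a well-founded tree
$\theta_0$ containing sequences of all lengths, and let $\Theta$ be the
set of trees that contain $\theta_0$. The map
$\theta\mapsto\theta\cup\theta_0$ is continuous and does not change
whether a tree is ill-founded. So the ill-founded members of $\Theta$
also form a complete analytic set.

\begin{lemma}\label{trees}
There is a Borel map $\theta\mapsto X_\theta$ from $\Theta$ to
$\Sub(L_p)$ such that
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{trees}.1)}] if $\theta$ is ill-founded, then $X_\theta$
supports a chaotic mixing operator;
\item[{\rm(\ref{trees}.2)}] if $\theta$ is well-founded, then there is an
operator $\Phi$ of infinite rank from $X_\theta$ to a $p$-Banach space
such that $\Phi S\in\K\Phi$ for each $S\in L(X_\theta)$. In particular,
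$X_\theta$ supports no multicyclic operator.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\ell_1(\N^{<\N})$ with basis $(e_s)$. For $s\neq\varnothing$, let
$s^-$ be $s$ without its last term. Define $D_\theta\in L(W)$ by
$$
D_\theta e_\varnothing=0,\qquad
D_\theta e_s=e_s-2e_{s^-}\ \ (s\in\theta,\ s\neq\varnothing),\qquad
D_\theta e_s=e_s\ \ (s\notin\theta).
$$
A bounded function $f$ that annihilates the range of $D_\theta$ vanishes
off $\theta$. On $\theta$ it satisfies $f(s)=2^{|s|}f(\varnothing)$,
where $|s|$ is the length of $s$. As $\theta$ contains $\theta_0$, we
get $f=0$. Thus $D_\theta$ has dense range.

We claim that $e_\varnothing\in D_\theta(W)$ exactly when $\theta$ is
ill-founded. If $\varnothing=s_0,s_1,\dots$ is a branch, then
$x=-\sum_{n\geq1}2^{-n}e_{s_n}$ solves $D_\theta x=e_\varnothing$.
Conversely, let $x$ be a solution. Then $x(s)\neq0$ for some
$s\in\theta$ of length $1$. For each non-empty $s\in\theta$, the value
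$x(s)$ is twice the sum of the values of $x$ at the immediate successors
of $s$ in $\theta$. Following non-zero values, we obtain an infinite
branch.

Let $Y$ be the $\ell_1$-sum of a sequence of copies of $W\oplus\K$, and
let $H=\K e\oplus Y$. Define $B_\theta\in L(H)$ to be $D_\theta\oplus0$
on each copy of $W\oplus\K$, and let $B_\theta e$ be the vector
$e_\varnothing$ of the first copy of $W$. Apply Proposition~\ref{comm}
with $B_i=B_\theta$ for all $i\geq3$. The space $E=H\oplus H$ does not
depend on $\theta$, so we can fix an embedding of $\rr(E)$ into $L_p$.
Let $X_\theta$ be the image of the resulting space.

For each canonical basis vector $h$ of $H$, the vector $B_\theta h$
depends continuously on $\theta$. Hence $X_\theta$ is the closed span of
a sequence of vectors, each depending continuously on $\theta$. It
follows that $\{\theta:X_\theta\cap U\neq\varnothing\}$ is open for each
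open $U\subseteq L_p$. So the map is Borel.

Suppose that $\theta$ is ill-founded. Then there is $x\in Y$ with
$B_\theta(e-x)=0$, and $H=\K(e-x)\oplus Y$. The line $\K(e-x)$ can be
absorbed into the $\ell_1$-sum of the copies of $\K$, on which
$B_\theta$ also vanishes. Thus $B_\theta$ is similar to $B_\theta|_Y$.
Twice the backward shift on $Y=\ell_1(W\oplus\K)$ commutes with
$B_\theta|_Y$ and has a dense set of periodic points. For $n_k=k$, its
space $\Lambda$ contains all pairs of finitely supported sequences. Now
(\ref{trees}.1) follows from Lemma~\ref{up}.

Suppose that $\theta$ is well-founded. Then
$B_\theta e\notin B_\theta(Y)$, so $\ker B_\theta\subseteq Y$. The kernel
contains all copies of $\K$, while the range of $B_\theta$ lies in $Y$
and its closure contains all copies of $W$. Hence
$$
Y=\overline{\ker B_\theta+B_\theta(H)},
$$
and $Y$ is invariant under each $a\in{\mathcal C}$. Let $\phi\in E'$
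send $(h,h')$ to the coefficient of $e$ in $h$. Then
$\phi\circ(a\oplus a)\in\K\phi$ for each $a\in{\mathcal C}$. Let $\Phi$
be the restriction of $\rr(\phi)$ to $X_\theta$. By
Proposition~\ref{comm}, $\Phi S\in\K\Phi$ for each $S\in L(X_\theta)$.
The range of $\Phi$ contains all $\rho_k$ with $i_k=1$, so it is
infinite dimensional. On the other hand, $\Phi$ maps the closed span of
finitely many $S$-orbits into a finite dimensional space. Hence $S$ is
not multicyclic.
\end{proof}

Each of the six classes in Theorem~\ref{main3} contains the spaces that
support a chaotic mixing operator, and omits the spaces that support no
multicyclic operator. By Lemma~\ref{trees}, the preimage under
$\theta\mapsto X_\theta$ of any class with these two properties is the
set of ill-founded trees in $\Theta$. This proves the last assertion of
the theorem. It remains to check that the six classes are analytic.

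Consider the pairs consisting of $X\in\Sub(L_p)$ and a family
$(y_{k,n})_{k,n\in\Z_+}$ in $L_p$ subject to three conditions. All
$y_{k,n}$ lie in $X$. The sequence $(y_{0,n})_n$ is dense in $X$. There
is $C\in\N$ such that
$$
\Bigl\|\sum c_{k,n}y_{k+1,n}\Bigr\|\leq
C\Bigl\|\sum c_{k,n}y_{k,n}\Bigr\|
$$
for all finitely supported families $(c_{k,n})$ from a fixed countable
dense subfield of $\K$. These conditions are Borel. They say precisely
that $y_{k,n}=T^ky_{0,n}$ for some $T\in L(X)$ and some dense sequence
$(y_{0,n})$ in $X$.

The statement that $y_{0,0}$ is a cyclic, supercyclic or hypercyclic
vector for $T$ is Borel in the pair. So is the statement that $T$ is
mixing. It says that for all $n,n',m$ and all large $k$ there is $l$ with
$\|y_{0,l}-y_{0,n}\|<1/m$ and $\|y_{k,l}-y_{0,n'}\|<1/m$. Transitivity
of $T$ and of $T\oplus T$ are expressed in the same way. For chaos we
require that $T$ be transitive and that each $y_{0,n}$ be periodic. Thus
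each of the six classes is the projection of a Borel set, and is
analytic. The proof of Theorem~\ref{main3} is complete. \qed

\section{Remarks on the exponent and on the dual space}

\begin{remark}
Our spaces fail local convexity only narrowly. By Lemma~\ref{convex},
the quasinorms $\|\cdot\|_{(r)}$ with $p\leq r<1$ are all equivalent on
$\rr(E)$. The embedding of Lemma~\ref{embed} therefore maps $\rr(E)$
onto a space of functions on which these $L_r$-topologies coincide. By
the Paley--Zygmund inequality they also coincide with the topology of
convergence in measure. Thus the same examples are closed subspaces of
$L_r$ for every $r\in[0,1)$.
\end{remark}

All spaces constructed above have trivial dual. Indeed, by
(\ref{split}), a continuous functional vanishes on each vector that lies
in infinitely many $V_k$, and such vectors span a dense subspace. For
Theorems~\ref{main1} and~\ref{main2} this cannot be avoided. The dual of
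a $p$-Banach space is a Banach space, so its algebraic dimension is
finite or uncountable, and the results of \cite{sh-semi,wen} quoted in
the introduction exclude every case but $X'=\{0\}$.

For general $\F$-spaces these results leave one more case undecided,
namely $\dim X'=\aleph_0$. The complexity of problem (A) persists there.

\begin{proposition}
For each $\theta\in\Theta$, the dual of the separable $\F$-space
$X_\theta\times\omega$ has dimension $\aleph_0$. This space supports a
mixing operator if $\theta$ is ill-founded, and supports no multicyclic
operator if $\theta$ is well-founded.
\end{proposition}

\begin{proof}
Since $X_\theta'=\{0\}$, the dual of $X_\theta\times\omega$ is $\omega'$.
If $\theta$ is ill-founded, take the direct sum of a mixing operator on
$X_\theta$ and the backward shift on $\omega$. Let $\theta$ be
well-founded and let $\Phi$ be as in (\ref{trees}.2). Put
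$\Psi(x,y)=\Phi x$. Every operator from $\omega$ to a $p$-Banach space
has finite rank. So for $T\in L(X_\theta\times\omega)$ we have
$\Psi T=\lambda\Psi+K$, where $\lambda\in\K$ and $K$ has finite rank.
Hence $\Psi$ maps each $T$-orbit into a finite dimensional space. As
$\Psi$ has infinite rank, $T$ is not multicyclic.
\end{proof}

We do not know whether (B) also fails in this case.

\begin{question}
Let $X$ be a separable $\F$-space with $\dim X'=\aleph_0$ that supports
a hypercyclic operator. Must $X$ support a weakly mixing operator, or
even a mixing one?
\end{question}

\small
\begin{thebibliography}{99}
\itemsep=-2pt

\bibitem{ans} S.~Ansari, {\it Existence of hypercyclic operators on
topological vector spaces}, J. Funct. Anal. {\bf148} (1997), 384--390

\bibitem{bg} C.~Badea and S.~Grivaux, {\it Unimodular eigenvalues,
uniformly distributed sequences and linear dynamics}, Adv. Math.
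{\bf211} (2007), 766--793

\bibitem{bm} F.~Bayart and \'E.~Matheron, {\it Hypercyclic operators
failing the Hypercyclicity Criterion on classical Banach spaces},
J. Funct. Anal. {\bf250} (2007), 426--441

\bibitem{bm-book} F.~Bayart and \'E.~Matheron, {\it Dynamics of linear
operators}, Cambridge University Press, 2009

\bibitem{ber} L.~Bernal-Gonz\'alez, {\it On hypercyclic operators on
Banach spaces}, Proc. Amer. Math. Soc. {\bf127} (1999), 1003--1010

\bibitem{bp} J.~B\`es and A.~Peris, {\it Hereditarily hypercyclic
operators}, J. Funct. Anal. {\bf167} (1999), 94--112

\bibitem{bonper} J.~Bonet and A.~Peris, {\it Hypercyclic operators on
non-normable Fr\'echet spaces}, J. Funct. Anal. {\bf159} (1998),
587--595

\bibitem{bos} B.~Bossard, {\it A coding of separable Banach spaces.
Analytic and coanalytic families of Banach spaces}, Fund. Math.
{\bf172} (2002), 117--152

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart, {\it Concentration
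inequalities}, Oxford University Press, 2013

\bibitem{dr} M.~De la Rosa and C.~Read, {\it A hypercyclic operator
whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory
{\bf61} (2009), 369--380

\bibitem{eg} T.~Eisner and S.~Grivaux, {\it Hilbertian Jamison sequences
and rigid dynamical systems}, J. Funct. Anal. {\bf261} (2011),
2013--2052

\bibitem{gri} S.~Grivaux, {\it Hypercyclic operators, mixing operators,
and the bounded steps problem}, J. Operator Theory {\bf54} (2005),
147--168

\bibitem{kal} N.~Kalton, {\it Sequences of random variables in $L_p$ for
$p<1$}, J. Reine Angew. Math. {\bf329} (1981), 204--214

\bibitem{kpr} N.~Kalton, N.~Peck and J.~Roberts, {\it An $F$-space
sampler}, Cambridge University Press, 1984

\bibitem{kr} N.~Kalton and J.~Roberts, {\it A rigid subspace of $L_0$},
Trans. Amer. Math. Soc. {\bf266} (1981), 645--654

\bibitem{kec} A.~Kechris, {\it Classical descriptive set theory},
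Springer, 1995

\bibitem{sh} S.~Shkarin, {\it Hypercyclic operators on topological
vector spaces}, arXiv:1008.3267

\bibitem{sh-alg} S.~Shkarin, {\it Chaotic Banach algebras},
arXiv:1008.3271

\bibitem{sh-semi} S.~Shkarin, {\it Hypercyclic and mixing operator
semigroups}, Proc. Edinb. Math. Soc. {\bf54} (2011), 761--782

\bibitem{wen} J.~Wengenroth, {\it Hypercyclic operators on non-locally
convex spaces}, Proc. Amer. Math. Soc. {\bf131} (2003), 1759--1761

\end{thebibliography}
\end{document}
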